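\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Stochastic transport equation with bounded drift:\\ a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent\hrulefill

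\begin{abstract}
Wei, Lv and Wang (arXiv:2105.08465) proved existence and uniqueness of weak $L^\infty$-solutions for the stochastic transport equation with bounded and Dini continuous drift, under an integrability condition on the divergence. We give a short proof of their theorem which needs neither a commutator estimate nor differentiability of the stochastic flow. Uniqueness follows from Fatou's lemma, applied to the two positive solutions $1\pm u$. The divergence only has to be locally integrable. Together with the known flow theorem for bounded measurable drift, the same argument removes the continuity assumption, and so answers the question left open in that paper.
\end{abstract}

\noindent\hrulefill

\section{Introduction}\label{sec1}
The subject of this paper is the Cauchy problem
\begin{equation}\label{1.1}
\left\{\begin{array}{l}
\partial_tu+b(t,x)\cdot\nabla u+\sum_{i=1}^d\partial_{x_i}u\circ\dot B_i(t)=0,\quad (t,x)\in(0,T)\times\R^d,\\[1mm]
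u(0,x)=u_0(x),\quad x\in\R^d.
\end{array}\right.
\end{equation}
Here $B$ is a $d$-dimensional $(\cF_t)$-Brownian motion on a stochastic basis $(\Omega,\cF,\mP,(\cF_t))$ satisfying the usual conditions, and $\circ$ denotes Stratonovich integration. The filtration may be larger than that of $B$. The drift $b:[0,T]\times\R^d\to\R^d$ and the datum $u_0:\R^d\to\R$ are bounded Borel functions.

In the absence of noise, bounded solutions are unique when $b$ has Sobolev or $BV$ regularity and its divergence is suitably bounded, by the theorems of DiPerna and Lions \cite{DL} and Ambrosio \cite{Amb}. H\"older continuity of $b$ is not enough \cite[Section 6.1]{FGP}.

Flandoli, Gubinelli and Priola \cite{FGP} discovered that the noise restores uniqueness for bounded H\"older drift with $\dv b\in L^q([0,T]\times\R^d)$, $q>2$. Wei, Lv and Wang \cite[Theorem 4.1]{WLW} extended this to Dini continuous drift. Both proofs construct a flow of $\cC^1$ diffeomorphisms for the characteristic equation, show that its Jacobian is weakly differentiable by parabolic $L^q$ theory, and then estimate a commutator along the flow.

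Other methods work under other hypotheses. Attanasio and Flandoli \cite{AF} use renormalization for $BV$ drift. Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} prove path-by-path uniqueness by duality when both $b$ and $\dv b$ satisfy the Ladyzhenskaya--Prodi--Serrin condition. Wiener chaos arguments \cite{Mau,FNO,NO} apply to solutions adapted to the Brownian filtration. Among these, Neves and Olivera \cite{NO} allow $b\in L^2\cap L^\infty$ and $\dv b\in L^1_{loc}$, for solutions which also have a Sobolev regularity in the mean. The question singled out in \cite{WLW} is the following: \textbf{are weak $L^\infty$-solutions of (\ref{1.1}) unique if $b$ is only bounded and measurable and $\dv b\in L^p([0,T]\times\R^d)$ for some $p\in[1,\infty)$?}

\medskip
This paper makes three contributions.
\begin{itemize}
\item {\it Theorem 4.1 of \cite{WLW} is proved in full, without commutators and without differentiating the flow of the irregular drift. Apart from standard analysis and stochastic calculus, the proof quotes only the Yamada--Watanabe theorem, the It\^o--Krylov formula and Kunita's flow theorem for Lipschitz coefficients.}
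\item {\it The condition on the divergence is reduced to local integrability in every dimension, and the concavity condition imposed in \cite{WLW} on the Dini function is dropped.}
\item {\it The question above has a positive answer. For this extension alone we also quote the results of \cite{Ver,MNP} on stochastic differential equations (SDEs) with bounded measurable drift.}
\end{itemize}

The idea is as follows. Constants solve (\ref{1.1}), so if $u$ is a solution with $|u|\le1/2$, then $\rho=1\pm u$ are positive solutions. The mollification of a positive solution satisfies a continuity equation \emph{exactly}, with a smooth random drift which is a local average of $b$ weighted by $\rho$. By Girsanov's theorem, the characteristics of this drift converge to the flow $X$ of $b$. Fatou's lemma then gives
\[
1\pm u(t,\cdot)\ \ge\ 1\pm u_0\circ X_t^{-1},
\]
and the two inequalities together identify $u$.

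Several ingredients are borrowed. The weighted mollification comes from the proof of the superposition principle \cite[Chapter 8]{AGS}; see \cite{Man} for equations with a source term. Adding a constant to make a bounded solution positive is a familiar device of the deterministic theory surveyed in \cite{AC}. In regularization by noise, the superposition principle is applied to nonnegative solutions of the continuity equation by Galeati and Gerencs\'er \cite[Section 10]{GG}. The construction of the flow is Zvonkin's method \cite{Zvo} in the form used in \cite{FGP}, applied to Dini drift in \cite{Wan,WLW}. The use of Lusin's theorem in Lemma \ref{lem3.1} and the change of frame in Lemma \ref{lem4.1} are also standard. Our contribution is to combine these so that one-sided limits suffice, which is why no regularity of the Jacobian is needed.

Section \ref{sec2} contains the one parabolic estimate that we use. Section \ref{sec3} treats the flow, its stability and Liouville's formula. The main theorem is stated and proved in Section \ref{sec4}.

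\vskip2mm\noindent
\textbf{Notations} We write $f_t=f(t,\cdot)$, $\la f,g\ra=\int_{\R^d}fg\,dx$, $K=\sup|b|$ and $L^1_{loc}=L^1([0,T];L^1_{loc}(\R^d))$. Constants $C$ may vary from line to line. We fix $0\le\eta\in\cC_0^\infty(\R^d)$ with integral one and put $\eta_n(x)=n^d\eta(nx)$. Convolutions act on the space variable. A \emph{regular field} is a bounded progressively measurable function $u(\omega,t,x)$ such that $t\mapsto u_t\in L^\infty(\R^d)$ is almost surely (a.s.) weak-$*$ continuous.

\section{A parabolic PDE with bounded and Dini coefficients}\label{sec2}

\begin{definition}\label{def2.1}
The bounded drift $b$ is Dini continuous if there are $r_0>0$ and an increasing function $\phi$ with $\int_0^{r_0}\phi(r)r^{-1}dr<\infty$ such that $|b(t,x)-b(t,y)|\le\phi(|x-y|)$ whenever $t\in[0,T]$ and $|x-y|<r_0$.
\end{definition}

\begin{theorem}\label{the2.1}
Let $b$ be bounded and Dini continuous. For $\lambda$ large, there is $U:[0,T]\times\R^d\to\R^d$ such that $U,\partial_tU,\nabla U,\nabla^2U$ are bounded, each $U_t$ is $\frac12$-Lipschitz, and
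\begin{equation}\label{2.1}
\partial_tU+\tfrac12\Delta U+b\cdot\nabla U=\lambda U-b\quad\text{a.e.}
\end{equation}
\end{theorem}

\pf Put $\psi(r)=r+\sup\{|b(t,x)-b(t,y)|:t\in[0,T],\ |x-y|\le r\}$. This function is increasing and subadditive, so $\psi(ar)\le(1+a)\psi(r)$ for $a>0$. Also $\int_0^1\psi(r)r^{-1}dr<\infty$. Consider the Banach space of Borel vector fields with finite norm
\[
\|f\|=\sup|f|+\sup_{t,\,x\ne y}\frac{|f(t,x)-f(t,y)|}{\psi(|x-y|)},
\]
which contains $b$. Let $p_r$ be the heat kernel of $\frac12\Delta$ and set $R_\lambda f(t)=\int_0^{T-t}e^{-\lambda r}p_r*f_{t+r}\,dr$. We have $|\nabla p_r*f_t|\le Cr^{-1/2}\|f\|$. Since $\int\nabla^2p_r=0$, we also have
\[
|\nabla^2p_r*f_t|\le\|f\|\,\psi(\sqrt r)\int_{\R^d}|\nabla^2p_r(z)|\Big(1+\frac{|z|}{\sqrt r}\Big)dz\le C\frac{\psi(\sqrt r)}{r}\|f\|.
\]
Hence $\sup|\nabla R_\lambda f|+\sup|\nabla^2R_\lambda f|\le\varepsilon_\lambda\|f\|$, where
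\[
\varepsilon_\lambda=C\int_0^Te^{-\lambda r}\Big(\frac1{\sqrt r}+\frac{\psi(\sqrt r)}r\Big)dr\longrightarrow0\quad\text{as }\lambda\to\infty .
\]
As $\psi(r)\ge r$, it follows that $\|b\cdot\nabla R_\lambda f\|\le C\varepsilon_\lambda\|b\|\|f\|$. For large $\lambda$, the contraction principle gives $f$ with $f=b+b\cdot\nabla R_\lambda f$ and $\|f\|\le2\|b\|$. By Duhamel's formula, $U=R_\lambda f$ satisfies $\partial_tU+\frac12\Delta U-\lambda U=-f$. This is (\ref{2.1}), and it shows that $\partial_tU$ is bounded. Finally, $|\nabla U|\le2\varepsilon_\lambda\|b\|$ is as small as we wish. \eop

\section{Stochastic flows for SDEs with bounded drift}\label{sec3}
The characteristics of (\ref{1.1}) solve
\begin{equation}\label{3.1}
X_t=X_0+\int_0^tb(s,X_s)\,ds+B_t,\quad t\in[0,T].
\end{equation}
Let $\cW=\cC([0,T];\R^d)$ with the uniform norm.

\begin{theorem}\label{the3.1}
Let $b$ be bounded and Borel.

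(i) There is a Borel map $\Phi:\cW\to\cW$ such that every solution of (\ref{3.1}), on any stochastic basis and with any initial law, satisfies $X=\Phi(X_0+B)$ a.s.

(ii) For each $x$, (\ref{3.1}) has a unique strong solution $X_t(x)$ with $X_0=x$. It has a version for which, a.s., every $X_t$ is a homeomorphism of $\R^d$, and $X_t(x)$ and $X_t^{-1}(x)$ are continuous in $(t,x)$.
\end{theorem}

\pf Weak solutions exist by Girsanov's theorem. By the Yamada--Watanabe theorem in the form \cite[Theorem 21.14]{Kal}, pathwise uniqueness from deterministic starting points then implies (i) and strong existence. It remains to prove pathwise uniqueness and to find the version in (ii).

Let $b$ be Dini continuous, and put $\gamma_t(x)=x+U(t,x)$ with $U$ from Theorem \ref{the2.1}. Each $\gamma_t$ is a bijection with a $2$-Lipschitz inverse. The It\^o--Krylov formula \cite[Section 2.10]{Kry} says that It\^o's formula holds, along a Brownian motion with bounded drift, for functions whose weak derivatives $\partial_t,\nabla,\nabla^2$ are bounded. So if $X$ solves (\ref{3.1}), then by (\ref{2.1}) the process $Y_t=\gamma_t(X_t)$ solves
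\[
dY_t=\lambda U(t,\gamma_t^{-1}(Y_t))\,dt+(I+\nabla U)(t,\gamma_t^{-1}(Y_t))\,dB_t .
\]
These coefficients are bounded, continuous, and Lipschitz in space uniformly in time. Such an equation is pathwise unique, hence so is (\ref{3.1}). By Kunita's theorem \cite[Theorem 4.5.1]{Kun}, its solutions $Y_t(y)$ have a version with the properties in (ii). Then $X_t=\gamma_t^{-1}\circ Y_t\circ\gamma_0$ is the required version.

For general bounded Borel $b$, pathwise uniqueness is Veretennikov's theorem \cite{Ver}, and (ii) is contained in \cite[Theorem 3]{MNP}. \eop

From now on we assume that $c:=\dv b\in L^1_{loc}$, and we fix a finite Borel representative with every $c_t$ locally integrable. Continuity of $b$ plays no further role.

It is convenient to make the starting point random. Let $m$ be the standard Gaussian measure on $\R^d$. On $\R^d\times\Omega$ we use the probability $\Q=m\otimes\mP$ and the augmentation of the filtration $\mathcal B(\R^d)\otimes\cF_t$. In this section, ``in probability'' refers to $\Q$. Put $W_t=x+B_t$, and let $\nu$ be the law of $W$ on $\cW$. Call a process $Z$ \emph{admissible} if
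\[
Z_t=W_t+\int_0^t\beta_s\,ds\quad\text{with $\beta$ progressively measurable and }|\beta|\le2K.
\]
For instance, $W$ and $X$ are admissible.

\begin{lemma}\label{lem3.1}
Let $Z$ and $Z^n$ be admissible.

(i) If $h_n\to0$ in $L^1_{loc}$, then $\int_0^T|h_n(s,Z^n_s)|\,ds\to0$ in probability.

(ii) If $Z^n\to Z$ in probability and $F$ is a Borel map from $\cW$ to a separable metric space, then $F(Z^n)\to F(Z)$ in probability.
\end{lemma}

\pf Let $D=\exp(-\int_0^T\beta\cdot dB-\frac12\int_0^T|\beta|^2ds)$. By Girsanov's theorem, $Z$ has law $\nu$ under $D\Q$. Since $\E_\Q D^{-1}\le e^{4K^2T}$, the Cauchy--Schwarz inequality gives, for all admissible $Z$ and Borel $A\subset\cW$,
\begin{equation}\label{3.2}
\Q(Z\in A)=\E_\Q\big[1_A(Z)D^{1/2}D^{-1/2}\big]\le e^{2K^2T}\nu(A)^{1/2}.
\end{equation}

(i) By (\ref{3.2}) it is enough to treat $Z^n=W$. The density of $W_s$ is at most $1$, so
\[
\Q\Big(\int_0^T|h_n(s,W_s)|\,ds>\varepsilon\Big)\le\Q\Big(\sup_s|W_s|>R\Big)+\frac1\varepsilon\int_0^T\!\!\int_{|x|\le R}|h_n|\,dx\,ds.
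\]
Let $n\to\infty$ and then $R\to\infty$.

(ii) Given $\delta>0$, Lusin's theorem provides a compact set $A\subset\cW$ with $\nu(A^c)\le\delta^2$ on which $F$ is uniformly continuous. By (\ref{3.2}), both $Z^n$ and $Z$ lie in $A$ outside an event of probability at most $2e^{2K^2T}\delta$. Since $\delta$ is arbitrary, the claim follows. \eop

Part (i) with $h_n=c/n$ shows that $\int_0^T|c(s,Z_s)|\,ds<\infty$ a.s.\ for every admissible $Z$. We may therefore define, $\Q$-a.s.\ for all $t$,
\[
J_t(x)=\exp\int_0^tc(s,X_s(x))\,ds\in(0,\infty).
\]

Now let $\rho$ be any regular field with $\frac12\le\rho\le\frac32$, and set
\begin{equation}\label{3.3}
\rho^n=\rho*\eta_n,\qquad b^n=\frac{(\rho b)*\eta_n}{\rho^n},\qquad c^n=\frac{(\rho c)*\eta_n}{\rho^n}.
\end{equation}
These fields are progressively measurable and smooth in $x$. Moreover $|b^n|\le K$, and the spatial derivatives of $b^n$ are bounded for each $n$. Solving an ordinary differential equation for each $\omega$, we obtain an adapted flow of diffeomorphisms $X^n$, and we define $J^n$ along it:
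\begin{equation}\label{3.4}
X^n_t(x)=x+\int_0^tb^n(s,X^n_s(x))\,ds+B_t,\qquad J^n_t(x)=\exp\int_0^tc^n(s,X^n_s(x))\,ds.
\end{equation}
The classical Liouville formula reads
\begin{equation}\label{3.5}
\det\nabla X^n_t=\exp\int_0^t\dv b^n(s,X^n_s)\,ds.
\end{equation}
The next lemma says that the limit of $(X^n,J^n)$ does not depend on the weight $\rho$.

\begin{lemma}\label{lem3.2}
$X^n\to X$ and $J^n\to J$, uniformly on $[0,T]$, in probability.
\end{lemma}

\pf For $f=b$ or $f=c$, the bounds on $\rho$ give
\[
|f^n(t,x)-f(t,x)|\le3\int_{\R^d}|f(t,x-z)-f(t,x)|\,\eta_n(z)\,dz.
\]
The right side is deterministic and tends to $0$ in $L^1_{loc}$. As $X^n$ is admissible, Lemma \ref{lem3.1}(i) yields
\begin{equation}\label{3.6}
\int_0^T\big(|b^n-b|+|c^n-c|\big)(s,X^n_s)\,ds\to0\quad\text{in probability}.
\end{equation}
Thus the admissible processes $W^n_t=W_t+\int_0^t(b^n-b)(s,X^n_s)\,ds$ converge to $W$ in probability. They satisfy
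\[
X^n_t=W^n_t+\int_0^tb(s,X^n_s)\,ds.
\]
By Girsanov's theorem, $W^n-x$ is a Brownian motion, in the same filtration, under a probability equivalent to $\Q$. Hence $X^n=\Phi(W^n)$ a.s.\ by Theorem \ref{the3.1}(i), and Lemma \ref{lem3.1}(ii) gives $X^n\to\Phi(W)=X$.

Apply Lemma \ref{lem3.1}(ii) once more, to $X^n\to X$ and the Borel map $F(w)=\int_0^\cdot c(s,w_s)\,ds\in\cC([0,T])$, set equal to $0$ where the integral does not converge absolutely. Together with (\ref{3.6}), this gives $\log J^n\to\log J$. \eop

\begin{lemma}\label{lem3.3}
For each $t\in[0,T]$, a.s.,
\begin{equation}\label{3.7}
\int_{\R^d}\varphi(X_t(x))J_t(x)\,dx=\int_{\R^d}\varphi(y)\,dy\quad\text{for all Borel }\varphi\ge0.
\end{equation}
\end{lemma}

\pf Take $\rho=1$. Then $b^n=b*\eta_n$ and $c^n=\dv b^n$, so $J^n=\det\nabla X^n$. Reverse time on $[0,t]$ by setting
\[
\hat b(s,y)=-b(t-s,y),\qquad\hat B_s=B_{t-s}-B_t.
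\]
Then $\hat B$ is a Brownian motion in its own filtration, and $\hat b$ satisfies the same hypotheses as $b$ (it is Dini continuous if $b$ is). Denote by hats the objects built from $(\hat b,\hat B)$ with weight $1$. Reading (\ref{3.4}) backwards shows that $\hat X^n_t=(X^n_t)^{-1}$, and hence $J^n_t\circ\hat X^n_t=1/\hat J^n_t$.

Let $\varphi\ge0$ and $G\ge0$ be continuous with compact support in $\R^d$ and $\R^d\times(0,\infty)$, respectively. The substitution $y=X^n_t(x)$ gives
\[
\int_{\R^d}\varphi(X^n_t(x))\,G(x,J^n_t(x))\,J^n_t(x)\,dx=\int_{\R^d}\varphi(y)\,G\big(\hat X^n_t(y),1/\hat J^n_t(y)\big)\,dy.
\]
Both integrands are bounded and supported in a compact set, uniformly in $n$. By Lemma \ref{lem3.2}, along a subsequence, $X^n_t,J^n_t,\hat X^n_t,\hat J^n_t$ converge almost everywhere on $\R^d$ for almost every $\omega$. For these $\omega$, dominated convergence removes the index $n$. Now let $G\uparrow1$. Since $J_t$ and $\hat J_t$ lie in $(0,\infty)$ almost everywhere, monotone convergence gives (\ref{3.7}) for all continuous compactly supported $\varphi\geq0$. Such functions determine a Radon measure. \eop

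\section{Stochastic transport equations}\label{sec4}
We use the notion of solution of \cite{FGP,WLW}.

\begin{definition}\label{def4.1}
A field $u\in L^\infty(\Omega\times[0,T]\times\R^d)$ is a weak $L^\infty$-solution of (\ref{1.1}) if, for each $\varphi\in\cC_0^\infty(\R^d)$, the process $\la u_t,\varphi\ra$ has a continuous modification which is an $(\cF_t)$-semimartingale and satisfies, a.s.\ for all $t$,
\begin{equation}\label{4.1}
\la u_t,\varphi\ra=\la u_0,\varphi\ra+\int_0^t\la u_s,\dv(b_s\varphi)\ra\,ds+\sum_{i=1}^d\int_0^t\la u_s,\partial_{x_i}\varphi\ra\circ dB_i(s).
\end{equation}
\end{definition}

Every solution has a version which is a regular field. Indeed, take the continuous modifications for $\varphi$ in a countable rational subspace of $\cC_0^\infty(\R^d)$ that is dense in $L^1(\R^d)$. Almost surely they are linear in $\varphi$ and bounded by $\|u\|_\infty\|\varphi\|_{L^1}$ for almost all $t$, hence for all $t$. They therefore define an adapted weak-$*$ continuous version, and $\limsup_nu*\eta_n$ is a progressively measurable representative of it. We always use this version.

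Our main result is the following.

\begin{theorem}\label{the4.1}
\textbf{(Existence and uniqueness)} Let $d\ge1$. Let $b$ be bounded and Dini continuous, or more generally bounded and Borel, with $\dv b\in L^1([0,T];L^1_{loc}(\R^d))$. For every $u_0\in L^\infty(\R^d)$, problem (\ref{1.1}) has exactly one weak $L^\infty$-solution. Almost surely, for all $t\in[0,T]$, it is given by
\[
u(t,x)=u_0(X_t^{-1}(x))\quad\text{for a.e. }x\in\R^d,
\]
where $X_t(x)$ is the unique strong solution of (\ref{3.1}) starting from $x$.
\end{theorem}

We first remove the stochastic integral by following the Brownian path, as in \cite{BFGM}.

\begin{lemma}\label{lem4.1}
A regular field $u$ is a weak $L^\infty$-solution if and only if, for each $\varphi\in\cC_0^\infty(\R^d)$, a.s.\ for all $t$,
\begin{equation}\label{4.2}
\la u_t,\varphi(\cdot-B_t)\ra=\la u_0,\varphi\ra+\int_0^t\big\la u_s,\dv\big(b_s\,\varphi(\cdot-B_s)\big)\big\ra\,ds.
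\end{equation}
\end{lemma}

\pf Put $\mathcal D=\nabla_x+\nabla_z$. For a smooth function $\Psi(x,z)$, consider the identity
\begin{equation}\label{4.3}
d\la u_t,\Psi(\cdot,B_t)\ra=\big\la u_t,\big(\dv_x(b_t\Psi)+\tfrac12\mathcal D\cdot\mathcal D\Psi\big)(\cdot,B_t)\big\ra\,dt+\la u_t,\mathcal D\Psi(\cdot,B_t)\ra\cdot dB_t,
\end{equation}
with initial value $\la u_0,\Psi(\cdot,0)\ra$. For $\Psi=\varphi(x)$ this is the It\^o form of (\ref{4.1}); the correction term is found by applying the equation to $\partial_{x_i}\varphi$. For $\Psi=\varphi(x-z)$ it is (\ref{4.2}), because $\mathcal D\Psi=0$.

By It\^o's product rule, if (\ref{4.3}) holds for $\Psi$, then it holds for $\Psi(x,z)\chi(z)$ with $\chi\in\cC_0^\infty(\R^d)$. Each of the two families $\{\varphi(x)\chi(z)\}$ and $\{\varphi(x-z)\chi(z)\}$ spans a dense subspace of $\cC_0^\infty(\R^{2d})$, and (\ref{4.3}) is stable under limits in that space. So either formulation implies (\ref{4.3}) for all $\Psi\in\cC_0^\infty(\R^{2d})$. Stopping when $B$ leaves a large ball then gives the other formulation. \eop

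\noindent\textbf{Proof of Theorem \ref{the4.1}.}
\emph{Existence.} The field $\bar u_t=u_0\circ X_t^{-1}$ is bounded and progressively measurable. By Fubini's theorem, for almost every $\omega$, (\ref{3.7}) holds at almost every time. Fix such an $\omega$ and $\varphi\in\cC_0^\infty(\R^d)$, and put $g_s=\dv(b_s\varphi(\cdot-B_s))$. For almost every $x$, the paths $X_t-B_t$ and $J_t$ are absolutely continuous, and the ordinary chain rule gives
\[
\varphi(X_t-B_t)J_t=\varphi(x)+\int_0^tg_s(X_s)J_s\,ds.
\]
By (\ref{3.7}), $\int_0^T\!\int|g_s(X_s)|J_s\,dx\,ds=\int_0^T\!\int|g_s|\,dy\,ds<\infty$. We may thus integrate against any bounded Borel function $f(x)$ and obtain, for all $t$,
\[
\int_{\R^d}f\,\varphi(X_t-B_t)J_t\,dx=\la f,\varphi\ra+\int_0^t\la f\circ X_s^{-1},g_s\ra\,ds.
\]
For $f=1$ the last term vanishes. Hence, a.s., (\ref{3.7}) holds \emph{for all $t$ simultaneously}. In particular $X_t$ maps null sets to null sets, so $\bar u$ does not depend on the representative of $u_0$. For $f=u_0$, the left side equals $\la\bar u_t,\varphi(\cdot-B_t)\ra$ by (\ref{3.7}). Thus $\bar u$ satisfies (\ref{4.2}), which also shows that it is weak-$*$ continuous. By Lemma \ref{lem4.1}, it is a solution.

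\medskip
\emph{Uniqueness.} Let $u$ be any solution. After multiplying $u$ and $u_0$ by a constant, we may assume $|u|\le\frac12$. Let $\rho$ be either $1+u$ or $1-u$. Then $\frac12\le\rho\le\frac32$, and $\rho$ satisfies (\ref{4.2}) with datum $\rho_0=1\pm u_0$, because constants are solutions. Define $\rho^n,b^n,c^n,X^n,J^n$ by (\ref{3.3}) and (\ref{3.4}) with this weight.

Taking $\varphi=\eta_n(x-\cdot)$ in (\ref{4.2}), we get
\[
\rho^n(t,x+B_t)=\rho_0^n(x)+\int_0^t\big[c^n\rho^n-\dv(b^n\rho^n)\big](s,x+B_s)\,ds.
\]
Both sides are continuous in $(t,x)$, so a.s.\ this holds for all $(t,x)$. The integrand is smooth in $x$, and its local $\cC^1$ norms are integrable in $s$. The ordinary chain rule along the Lipschitz curve $X^n_t-B_t$ therefore gives
\[
\frac{d}{dt}\rho^n(t,X^n_t)=\big[(c^n-\dv b^n)\rho^n\big](t,X^n_t)\quad\text{for a.e. }t.
\]
In view of (\ref{3.5}), this means $\rho^n(t,X^n_t)\det\nabla X^n_t=\rho^n_0J^n_t$. Changing variables, we find for $0\le\varphi\in\cC_0^\infty(\R^d)$ that
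\begin{equation}\label{4.4}
\la\rho^n_t,\varphi\ra=\int_{\R^d}\rho^n_0(x)\,\varphi(X^n_t(x))\,J^n_t(x)\,dx.
\end{equation}

By Lemma \ref{lem3.2}, there is a subsequence along which, for almost every $\omega$ and almost every $x$, we have $X^n\to X$ and $J^n\to J$ uniformly in $t$. Also $\rho^n_0\to\rho_0$ almost everywhere. The integrand in (\ref{4.4}) is nonnegative. So Fatou's lemma and (\ref{3.7}) yield, a.s.\ for all $t$ and all such $\varphi$,
\[
\la\rho_t,\varphi\ra\ge\int_{\R^d}\rho_0(x)\,\varphi(X_t(x))\,J_t(x)\,dx=\la\rho_0\circ X_t^{-1},\varphi\ra .
\]
The two choices of $\rho$ give $1+u_t\ge1+\bar u_t$ and $1-u_t\ge1-\bar u_t$ almost everywhere. Hence $u_t=\bar u_t$. \eop

\begin{remark}\label{rem4.1}
Theorem 4.1 of \cite{WLW} assumes that $b$ is bounded and Dini continuous, that the Dini function satisfies a concavity condition, and that either $\dv b\in L^q([0,T]\times\R^d)$ with $q>2$, or $d=1$ and $\dv b\in L^1_{loc}$. Both cases are contained in the Dini case of Theorem \ref{the4.1}, whose proof does not use \cite{Ver} or \cite{MNP}.
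\end{remark}

\begin{remark}\label{rem4.2}
The paper \cite{WLW} also proves, as a separate theorem, that the flow is of class $\cC^1$. We neither use nor reprove that result. Note also that our uniqueness statement concerns adapted solutions, as in Definition \ref{def4.1}. Adaptedness is needed for Girsanov's theorem in Lemma \ref{lem3.2}, and we make no claim of path-by-path uniqueness.
\end{remark}

\section{Conclusions}\label{sec5}
In \cite{FGP,WLW}, the mollified solution is transported along the flow of $b$. This leaves a commutator, and controlling it requires a derivative of the Jacobian of the flow. Here the mollified solution is transported along a flow built from the solution itself, for which the equation is exact. The only remaining task is to show that these flows converge, and this follows from pathwise uniqueness for (\ref{3.1}) and the bound (\ref{3.2}).

Dini continuity is thus needed only to give a direct proof of Theorem \ref{the3.1}. Since that theorem holds for every bounded measurable drift, so does well-posedness of (\ref{1.1}), as soon as the divergence is locally integrable. This is the condition under which the weak formulation (\ref{4.1}) is defined in the first place.

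\end{document}
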